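\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tate}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[McKay-Ruan Correspondence for Open and Non-K\"ahler Orbifolds]
{The McKay-Ruan Correspondence for Open and Non-K\"ahler Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the McKay-Ruan correspondence to orbifolds that are not
complete and to orbifolds that are not algebraic. Arbitrary
$K$-equivalent algebraic orbifolds have isomorphic mixed Hodge
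structures on their orbifold cohomology. Arbitrary $K$-equivalent
compact complex orbifolds have the same orbifold Hodge, Bott-Chern and
Aeppli numbers. An example shows that the correspondence fails for
non-compact complex orbifolds if no finiteness condition is imposed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
An \emph{orbifold} will be a connected, smooth, separated
Deligne-Mumford stack $X$ over $\CC$, algebraic or analytic, with
trivial generic stabilizer. We write $|X|$ for its coarse space. A
variety with quotient singularities is the coarse space of a unique
orbifold without reflections. We call $X$ \emph{Gorenstein} if its
stabilizers act on the tangent spaces with determinant one.

Let $f\colon Z\to|X|$ be a proper modification, with $Z$ a manifold or
an orbifold. The $\QQ$-divisor $K_{Z/X}$ is locally
$\frac1m\operatorname{div}(f^*s)$, where $s$ is an invariant generator of
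$\omega_X^{\otimes m}$ on a chart. Two orbifolds are
\emph{$K$-equivalent} if there are proper modifications
$|X|\leftarrow Z\to|Y|$ from a manifold $Z$ with $K_{Z/X}=K_{Z/Y}$.

We say that such data are of \emph{finite type} in two cases.
\begin{itemize}
\item[(A)] The orbifolds and the maps are algebraic, and the coarse
spaces are varieties. They need not be complete or quasi-projective.
\item[(B)] $X$ and $Y$ are complements of proper closed analytic
subsets, possibly empty, in compact complex orbifolds $\bar X$ and
$\bar Y$, and the map $X\dashrightarrow Y$ extends bimeromorphically
to these.
\end{itemize}

\subsection{}
The inertia stack $\wedge X$ consists of the pairs $(x,g)$ with $g$ in
the stabilizer of $x$. Its components $X^\alpha$ are the
\emph{sectors}. If $g$ has eigenvalues $e^{2\pi i\theta_k}$ on $T_xX$,
with $0\le\theta_k<1$, then $w(\alpha)=\sum\theta_k$ is the \emph{age}.
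Following Chen and Ruan \cite{CR}, put
$$H^k_\orb(X)=\bigoplus_\alpha H^{k-2w(\alpha)}(X^\alpha,\QQ)(-w(\alpha)),
\qquad A_\orb(X)=\bigoplus_\alpha A(X^\alpha)[w(\alpha)].$$
Here $A$ is the double complex of smooth forms, and $[w]$ raises
bidegrees by $(w,w)$. If there are fractional ages, each sum stands for
a family of objects, one for each fractional part of $w(\alpha)$, and
the twists are made by the integer parts.

The \emph{McKay-Ruan correspondence} says that complete $K$-equivalent
Gorenstein algebraic orbifolds have the same orbifold Hodge numbers,
Hodge structures and Euler characteristics. It is due to Lupercio and
Poddar \cite{LP} and to Yasuda \cite{Y1}, after work of Kontsevich,
Batyrev \cite{Ba}, Wang \cite{W1} and Denef-Loeser \cite{DL}. Yasuda
\cite{Y2} later removed the Gorenstein condition. More recently
Satriano and Sundbo \cite{SS} treated the integral cohomology of smooth
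projective varieties, and Qin \cite{Qin} treated the irregular Hodge
numbers of Landau-Ginzburg models.

The proofs for orbifolds use motivic integration, which computes an
alternating sum of Hodge structures. Completeness is what allows one to
recover the individual terms. For an open orbifold that sum determines
neither the Betti numbers nor the extensions in the mixed Hodge
structure. For a non-K\"ahler orbifold there is in general no Hodge
structure to begin with.

\subsection{}
In this note we remove both completeness and algebraicity.

\begin{theorem}\label{main}
Let $X$ and $Y$ be $K$-equivalent orbifolds of finite type.
\begin{itemize}
\item[(i)] Their orbifold Betti numbers and orbifold Euler
characteristics agree.
\item[(ii)] In case \textup{(A)}, and in case \textup{(B)} if $\bar X$
is bimeromorphic to a compact K\"ahler manifold, the rational mixed
Hodge structures $H^k_\orb(X)$ and $H^k_\orb(Y)$ are isomorphic for
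every $k$.
\item[(iii)] If $X$ and $Y$ are compact, then $A_\orb(X)$ and
$A_\orb(Y)$ are isomorphic up to direct summands with exact rows and
columns. Hence their Hodge, Bott-Chern and Aeppli numbers agree, and so
do the dimensions on every page of their Fr\"olicher spectral
sequences. The $\partial\dbar$-lemma holds on all sectors of $X$ if and
only if it holds on all sectors of $Y$.
\end{itemize}
\end{theorem}

Part (ii) contains the theorem of \cite{LP}. Part (iii) applies to
every crepant resolution of a compact complex orbifold, and to any two
bimeromorphic compact complex manifolds with trivial canonical bundles.
We do not claim that the isomorphisms are canonical or multiplicative.

One would like to drop the last hypothesis as well, and to have the
correspondence for all complex orbifolds. This is impossible.

\begin{theorem}\label{example}
There are $K$-equivalent non-compact Gorenstein complex orbifolds $X$
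and $Y$ with
$$\dim H^{10}_\orb(X)=h^{5,5}_\orb(X)=1,\qquad
\dim H^{10}_\orb(Y)=h^{5,5}_\orb(Y)=0.$$
\end{theorem}

\subsection{}\label{measures}
Theorem \ref{main} follows from the formula below. It has the shape of
the motivic McKay formula, but it holds for invariants that involve no
alternating sum.

\begin{theorem}\label{formula}
Let $X$ be an orbifold of finite type and $h$ a measure over $X$. Let
$Z\to|X|$ be a log resolution with boundary $D=\bigcup_{j\in I}D_j$,
and write $K_{Z/X}=\sum(b_j-1)D_j$. Then
$$\sum_{\alpha\in\pi_0(\wedge X)}h(X^\alpha)\,\Tate^{w(\alpha)}
=\sum_{J\subset I}h(D_J)\prod_{j\in J}
\Big(\frac{\Tate-1}{\Tate^{b_j}-1}-1\Big).$$
\end{theorem}

The notation is as follows. A \emph{log resolution} is a proper
modification from a manifold $Z$, together with a simple normal
crossings (snc) divisor $D$, such that $Z-D$ maps isomorphically onto
an open subset of $X$ with trivial stabilizers. We put
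$D_J=\bigcap_{j\in J}D_j$ and $D_\emptyset=Z$. The $b_j$ are positive
because orbifolds are log terminal.

A \emph{measure} assigns to each smooth Deligne-Mumford stack $W$,
proper over $|X|$, an element $h(W)$ of a free
$\ZZ[\Tate^{\pm1}]$-module $M$, subject to four rules.
\begin{itemize}
\item[(H1)] $h$ is additive on disjoint unions.
\item[(H2)] $h(\PP(N))=(1+\Tate+\dots+\Tate^{r-1})h(W)$ for a vector
bundle $N$ of rank $r$ on $W$.
\item[(H3)] $h(\tilde W)-h(E)=h(W)-h(C)$ if $\tilde W$ is the blow-up
of $W$ along a smooth closed substack $C$, with exceptional divisor
$E$.
\item[(H4)] $h(W')=h(W)$ if $W'\to W$ is a $\mu_r$-gerbe, or the
$r$-th root stack along a smooth divisor.
\end{itemize}
We only need $h$ on closed substacks of the inertia stacks of
modifications of $X$. In case (B) all constructions, including $Z$, are
made over $\bar X$, and $h$ is applied to the parts lying over $X$. The
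formula holds in $M\otimes_{\ZZ[\Tate^{\pm1}]}\mathbb{K}$, where
$\mathbb{K}=\bigcup_m\QQ(\Tate^{1/m})$.

\section{The Case of a Manifold.}

\subsection{}
For a manifold $X$, Theorem \ref{formula} follows from a known argument
of Veys \cite{Ve} and Wang \cite[\S3.3]{W2}. That argument already
gives the equality of Betti numbers of $K$-equivalent compact K\"ahler
manifolds (cf.\ \cite[Question 3.8]{W1}). We recall its two steps, since
the general proof has the same plan.

\subsection{Step I}
One checks that the right hand side of the formula does not change when
$Z$ is blown up along a smooth centre having normal crossings with $D$.
This is a special case of Lemma \ref{blowup} below.

\subsection{Step II}
One joins $Z$ to $X$ by such blow-ups and their inverses, using weak
factorization \cite[Theorem 0.3.1]{AKMW}. We will need it in the
following form.

\begin{theorem}\label{weak}
Let $P\dashrightarrow P'$ be a birational map of complete smooth
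varieties, or a bimeromorphic map of compact complex manifolds. Suppose
that it is an isomorphism on an open set $U$ whose complement is an snc
divisor in both. Then it is a chain of blow-ups and blow-downs along
smooth centres disjoint from $U$. In each member of the chain the
complement of $U$ is an snc divisor having normal crossings with the
centre, and each member maps by a morphism to $P$ or to $P'$. The chain
is functorial for isomorphisms, and so equivariant for any group acting
on the data.
\end{theorem}

We also use functorial resolution and principalization, for varieties
and for compact complex spaces \cite{BM1}. A functorial log resolution
can be chosen to be an isomorphism wherever the space is smooth and the
boundary is snc (\cite[\S12]{BM1}, \cite[\S3]{BM2}).

\section{The General Case.}

\subsection{The Integral of a Pair.}
We adapt Batyrev's orbifold $E$-function of a pair \cite{Ba}. Borisov
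and Libgober \cite{BL} combined blow-ups with toroidal geometry in a
similar way for elliptic genera of global quotients. For algebraic
stacks, factorizations by blow-ups and roots are due to Bergh \cite{Be}
and Harper \cite{Ha}. We give an argument that covers (A) and (B) at
once.

\subsubsection{}
A \emph{pair} is an orbifold $W$ with a proper modification $W\to|X|$,
together with a divisor $D=\bigcup D_i$ containing the support of
$K_{W/X}$. We require the $D_i$ to be smooth substacks that cross
normally, and we write $K_{W/X}=\sum(b_i-1)D_i$.

For $b>0$ and $0\le\theta<1$, both rational, put
\begin{equation}\label{tau}
\tau(b,\theta)=\Tate^{b\theta}\,\frac{\Tate-1}{\Tate^b-1}
=(\Tate-1)\sum_{m>0,\ m+\theta\in\ZZ}\Tate^{-bm}.
\end{equation}
We regard $\theta$ as an element of $\QQ/\ZZ$. The expansion in negative
powers of $\Tate$ serves only to check identities in $\mathbb{K}$.

Let $(x,g)\in\wedge W$. On a chart at $x$ choose coordinates
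$z_1,\dots,z_n$ in which $g$ is diagonal, with eigenvalues
$e^{2\pi i\theta_k}$, and in which the $D_i$ through $x$ are coordinate
hyperplanes. Give $z_k$ the weight $\beta_k=b_i$ if it defines $D_i$,
and the weight $\beta_k=1$ otherwise. Set
$$\phi(x,g)=\prod_{k=1}^n\tau(\beta_k,\theta_k).$$
This does not depend on the coordinates. It does not change if
components with $b_i=1$ are added to $D$ or removed from it.

\subsubsection{}
A divisor $D_i$ either contains the image of a sector $W^\alpha$ or is
transversal to it. Those of the second kind cut out an snc divisor on
$W^\alpha$. The connected components of their intersections, including
$W^\alpha$ itself, will be called the \emph{strata} of $\wedge W$. On
$W^\alpha$ the function $\phi$ is a constant times
$$\prod_{D_j\text{ transversal}}\big(1+(\tau(b_j,0)-1)\one_{D_j}\big).$$
Expanding the product gives $\phi=\sum_Tc_T\one_T$, a finite sum over
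the strata.

The indicator functions of distinct connected smooth closed substacks
$T\subset\wedge W$ are linearly independent. So the rule
$\int\one_T\,dh=h(T)$ defines a linear map on their span.

\begin{definition}
The \emph{integral} of the pair is
$S(W,D)=\int_{\wedge W}\phi\,dh=\sum_Tc_Th(T)$.
\end{definition}

Since $\tau(1,\theta)=\Tate^\theta$, Theorem \ref{formula} is the
statement $S(X,\emptyset)=S(Z,D)$.

\subsection{Step I}
We show that two operations preserve the integral.

\begin{lemma}\label{blowup}
Let $C\subset W$ be a smooth closed substack having normal crossings
with $D$. Let $\tilde W$ be the blow-up along $C$, and $\tilde D$ the
union of the exceptional divisor $E$ and the strict transform of $D$.
Then $S(\tilde W,\tilde D)=S(W,D)$.
\end{lemma}

\begin{proof}
We may assume that $C$ is connected of codimension $r$. Write
$\tilde\phi$ for the function on $\wedge\tilde W$. For a stratum $T$ of
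$\wedge W$ the intersection $T\cap\wedge C$ is smooth, and
$$\int\phi\,(1-\one_{\wedge C})\,dh
=\sum_{T\not\subset\wedge C}c_T\big(h(T)-h(T\cap\wedge C)\big).$$
The strata of $\wedge\tilde W$ not contained in $\wedge E$ are exactly
the blow-ups of these $T$ along $T\cap\wedge C$. They have the same
coefficients, and they meet $\wedge E$ in their exceptional divisors.
By (H3) the last display therefore equals
$\int\tilde\phi\,(1-\one_{\wedge E})\,dh$.

It remains to compare the integrals over $\wedge E$ and $\wedge C$. On
a component of $\wedge C$ the normal bundle $N$ of $C$ splits into
eigenbundles $N_\theta$, and the part of $\wedge E$ above this
component is $\coprod_\theta\PP(N_\theta)$. The divisors $D_i$ that
contain $C$ cut out projective subbundles, and the others are pulled
back from $C$. So $\tilde\phi\,\one_{\wedge E}$ is a combination of
indicator functions of projective bundles over smooth closed substacks
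of $\wedge C$. By (H2),
$$\int_{\wedge E}\tilde\phi\,dh=\int_{\wedge C}\psi\,dh,$$
where $\psi(x,g)$ is the integral of $\tilde\phi$ over the fibre
$\PP(N_x)^g$ for the additive measure that gives $\CC^k$ the mass
$\Tate^k$. We must show that $\psi=\phi$ on $\wedge C$.

Choose the coordinates at $(x,g)$ so that also
$C=\{z_1=\dots=z_r=0\}$. The weight of $E$ is
$\beta=\beta_1+\dots+\beta_r$. The factors with $k>r$ are common to
$\phi$ and $\tilde\phi$, and we omit them. The fibre is the disjoint
union of the tori on which exactly the homogeneous coordinates in $K$
are nonzero. Here $K$ runs over the nonempty subsets of
$\{1,\dots,r\}$ on which $\theta_k$ has a constant value $\theta_K$.
Near a point of such a torus, $g$ acts with exponent $\theta_K$ on the
coordinate normal to $E$. It acts with exponent $\theta_k-\theta_K$ on
$z_k/z_l$, for $l\in K$. Hence
$$\psi(x,g)=\sum_K(\Tate-1)^{|K|-1}\,\tau(\beta,\theta_K)
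\prod_{k\le r,\ k\notin K}\tau(\beta_k,\theta_k-\theta_K).$$
On the other hand \eqref{tau} gives
$$\phi(x,g)=(\Tate-1)^r\sum_{m_k>0,\ m_k+\theta_k\in\ZZ}
\Tate^{-\beta_1m_1-\dots-\beta_rm_r}.$$
In this sum let $m=\min m_k$, and let $K$ be the set where the minimum
is attained. Then
$\sum\beta_km_k=\beta m+\sum_{k\notin K}\beta_k(m_k-m)$. By
\eqref{tau}, the terms with a given $K$ add up to the corresponding
term of $\psi(x,g)$.
\end{proof}

\begin{lemma}\label{root}
Let $W'$ be the $r$-th root stack of $W$ along $D_1$, and $D'$ the
reduced inverse image of $D$. Then $S(W',D')=S(W,D)$.
\end{lemma}

\begin{proof}
Let $[V/G]$ be a chart in which $D_1=\{z_1=0\}$ and $G$ acts on $z_1$
by a character $\chi$. A chart of $W'$ is obtained by putting $z_1=u^r$
and replacing $G$ by $\{(g,\zeta):\zeta^r=\chi(g)\}$. The divisor
$D_1'=\{u=0\}$ has weight $rb_1$.

The strata of $\wedge W'$ not contained in $\wedge D_1'$ are the root
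stacks of the strata $T\not\subset\wedge D_1$ along $T\cap\wedge D_1$.
They have the same coefficients, and they meet $\wedge D_1'$ in
$\mu_r$-gerbes over $T\cap\wedge D_1$. By (H4) the integrals over the
complements of $\wedge D_1'$ and $\wedge D_1$ agree.

Above each component of $\wedge D_1$, the stack $\wedge D_1'$ is a
disjoint union of $\mu_r$-gerbes, one for each $\theta'\in\QQ/\ZZ$ with
$r\theta'=\theta_1$. The remaining integrals thus agree by (H4) and the
identity
$$\sum_{r\theta'=\theta_1}\tau(rb_1,\theta')=\tau(b_1,\theta_1),$$
which is immediate from \eqref{tau}.
\end{proof}

\subsection{Step II}
We now join $(Z,D)$ to $(X,\emptyset)$ by these operations and their
inverses. Put $U=Z-D$, which is also an open subset of $X$.

\begin{lemma}\label{toroidal}
There is a pair $(W,D_W)$ with $W-D_W=U$ and $S(W,D_W)=S(Z,D)$, such
that $U\to X$ extends to a proper representable morphism $W\to X$.
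\end{lemma}

\begin{proof}
Let $\Sigma$ be the cone complex of $(Z,D)$. It is finite, with a cone
$\sigma=\mathbb{R}_{\ge0}^J$ and a lattice $N_\sigma=\ZZ^J$ for each
connected component of each $D_J$. Suppose given a rational simplicial
subdivision $\Sigma'$, and a nonzero lattice point $v_\rho$ on each of
its rays. Over $\sigma$ these data define a toric orbifold mapping to
$\CC^J$. Its chart for a maximal cone is $[\CC^J/\Gamma]$, where
$\Gamma$ is the quotient of $N_\sigma$ by the span of the $v_\rho$ in
that cone. Pull this orbifold back by local equations of the $D_j$. Two
choices of equations differ by a map to the torus, so the pull-backs
glue to a pair $Z(\Sigma',v)$.

In the charts one sees that replacing $v_\rho$ by $rv_\rho$ is the
$r$-th root construction. Likewise, the star subdivision at the sum of
the $v_\rho$ of a cone is the blow-up of the corresponding closed
stratum. Any two choices of $v$ have a common multiple, so by Lemma
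\ref{root} the integral does not depend on $v$. Every rational ray in
the relative interior of a cone passes through the sum of suitable
multiples of its $v_\rho$. By Lemma \ref{blowup}, the integral of
$Z(\Sigma',v)$ is therefore $S(Z,D)$ whenever $\Sigma'$ arises from
$\Sigma$ by star subdivisions.

Take a small polydisc $\Delta\subset Z$ centred on the open stratum of
$\sigma$ and mapping into a chart $V/G$ of $|X|$. The pull-back of $V$
to $\Delta-D$ is a principal $G$-bundle. Let $N'_\sigma$ be the kernel
of its monodromy
$$N_\sigma=\pi_1(\Delta-D)\longrightarrow G.$$
This sublattice has finite index. It is independent of the chart and
locally constant along the stratum, so it depends only on $\sigma$. It
is also compatible with passing to faces. By toroidal resolution
\cite[Ch.~II, \S2]{KKMS}, a sequence of star subdivisions leads to a
complex $\Sigma'$ each of whose cones is spanned by part of a basis of
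the relevant $N'_\sigma$. Let $v_\rho$ be the primitive vectors for
these sublattices, and put $W=Z(\Sigma',v)$.

A chart of $W$ over $\Delta$ has the form $[V'/\Gamma]$ with
$\Gamma=N_\sigma/N'_\sigma$. Over $\Delta-D$ the space $V'$ is the
covering that corresponds to $N'_\sigma$. There the map to $V/G$ lifts
to $V$, equivariantly for the injection $\Gamma\to G$. The lift extends
to $V'$ because $V'$ is normal and $V\to V/G$ is finite. For the same
reason it is algebraic in case (A). The local morphisms to $X$ agree on
$U$, so they glue, as $W$ is normal and $X$ is separated. The resulting
morphism is proper, and it is representable because it is injective on
stabilizers.
\end{proof}

\begin{lemma}\label{frames}
For this pair, $S(W,D_W)=S(X,\emptyset)$.
\end{lemma}

\begin{proof}
Let $n=\dim X$ and $G=\mathrm{GL}_n(\CC)$. The stabilizers of $X$ act
faithfully on the tangent spaces, so the frame bundle $F$ of $X$ is a
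manifold and $X=[F/G]$. By representability $F'=F\times_XW$ is a
manifold as well, and $W=[F'/G]$. Both contain the frame bundle $F_U$
of $U$.

Extend $F'\to F$ to an equivariant morphism $\bar F'\to\bar F$ of
compactifications. In case (A) use equivariant completions \cite{Su}
and the closure of the graph. In case (B) use the coarse spaces of
$\PP(T_{\bar X}^{\oplus n}\oplus\mathcal{O})$ and of its pull-back to
the compactification of $W$. By properness the inverse image of $F$ in
$\bar F'$ is $F'$.

Let $P$ be obtained by resolving $\bar F$ and then principalizing the
ideal of the complement of $F_U$, both functorially. Over $F$ this is a
sequence of blow-ups along smooth invariant centres having normal
crossings with the exceptional divisors. Let $P'$ be a functorial log
resolution of $\bar F'$ and of the complement of $F_U$ which is an
isomorphism over $F'$.

Apply Theorem \ref{weak} to $P\dashrightarrow P'$. All members of the
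chain map equivariantly to $\bar F$. Take the inverse images of $F$ and
divide by $G$. Since $G$ is connected, it preserves every irreducible
component of the boundaries and of the centres. We obtain a chain of
pairs from $(X,\emptyset)$ to $(W,D_W)$. Consecutive members differ by
a blow-up as in Lemma \ref{blowup}, or by components of weight one. So
they all have the same integral.
\end{proof}

Lemmas \ref{toroidal} and \ref{frames} prove Theorem \ref{formula}.

\subsection{The Measures.}
To deduce Theorem \ref{main} we use measures that count indecomposable
direct summands. This device appears in the work of Ekedahl \cite{Ek},
Stelzig \cite{St2} and Satriano-Sundbo \cite{SS}.

\subsubsection{}\label{compare}
Let $X$ and $Y$ be as in Theorem \ref{main}, and choose a common log
resolution $(Z,D)$. In case (B) we resolve the graph of
$\bar X\dashrightarrow\bar Y$; the inverse images of $X$ and $Y$ then
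coincide, by properness. The equality $K_{Z/X}=K_{Z/Y}$ holds on every
common resolution once it holds on one. So for a measure defined over
both orbifolds, Theorem \ref{formula} gives
$$\sum_\alpha h(X^\alpha)\Tate^{w(\alpha)}
=\sum_\beta h(Y^\beta)\Tate^{w(\beta)}.$$
Since $M$ is free, $\bigoplus_{0\le a<1}M\Tate^a$ injects into
$M\otimes\mathbb{K}$. The equality therefore holds in $M$, separately
for each fractional part of the age.

\subsubsection{}
Under the hypothesis of (ii), the coarse spaces of all the stacks that
occur are varieties, or Zariski open subsets of compact spaces in
Fujiki's class $\mathcal{C}$. Their cohomology, with or without compact
supports, carries functorial mixed Hodge structures compatible with
products and duality \cite{De,Fu}. By the Krull-Schmidt theorem, a
rational mixed Hodge structure is a sum of indecomposable ones with
uniquely determined multiplicities.

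Let $M$ be the free abelian group on the pairs $(k,H)$, where $k\in\ZZ$
and $H$ is an isomorphism class of indecomposable mixed Hodge
structures. Put $\Tate(k,H)=(k+2,H(-1))$. Then $M$ is a free
$\ZZ[\Tate^{\pm1}]$-module. Let $h(W)$ record the summands of all the
$H^k(W,\QQ)=H^k(|W|,\QQ)$.

Rules (H1) and (H4) are clear. Rule (H2) is the Leray-Hirsch theorem
for the class $c_1(\mathcal{O}(1))$, which has type $(1,1)$. For (H3),
let $\pi\colon\tilde W\to W$ be the blow-up. The coarse spaces are
rational homology manifolds, so Poincar\'e duality gives a morphism
$\pi_*$ of mixed Hodge structures with $\pi_*\pi^*=1$. The
Mayer-Vietoris sequence thus breaks into split exact sequences
$$0\to H^k(W)\to H^k(\tilde W)\oplus H^k(C)\to H^k(E)\to0$$
of mixed Hodge structures. Hence $h$ is a measure, and \ref{compare}
proves (ii).

The same argument with vector spaces in place of mixed Hodge structures
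proves (i). In case (B) the dimensions are finite, because a compact
complex space can be triangulated compatibly with a closed analytic
subset.

\subsubsection{}
For (iii) we use the structure theory of double complexes
\cite{KQ,St2}. A bounded double complex is a direct sum of
\emph{squares}, which have exact rows and columns, and of
\emph{zigzags}. The multiplicities are uniquely determined. A morphism
inducing isomorphisms on $\partial$- and $\dbar$-cohomology is called an
\emph{$E_1$-isomorphism}, and it preserves the multiplicities of the
zigzags. All the morphisms below are real, so it is enough to check
$\dbar$-cohomology.

For a compact smooth stack $W$, the $\dbar$-cohomology of $A(W)$ is the
cohomology of the coherent sheaves of invariant holomorphic forms on
$|W|$. It is finite dimensional, so $A(W)$ has finitely many zigzags.
Let $h(W)$ be their sum in the free abelian group $M$ on the zigzags,
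where $\Tate$ acts by $[1]$. Again $M$ is free over
$\ZZ[\Tate^{\pm1}]$, and (H1) is clear. We check the other rules as
Stelzig \cite{St1} does for manifolds. The local statements used below
pass from charts to stacks because taking invariants under a finite
group is exact.

For (H2), let $\xi$ be a Chern form of $\mathcal{O}(1)$ on
$\pi\colon\PP(N)\to W$. The powers of $\xi$ give a morphism
$\bigoplus_{i=0}^{r-1}A(W)[i]\to A(\PP(N))$. It is an
$E_1$-isomorphism, since on charts it induces the K\"unneth
isomorphisms $\Omega^{p-i}_W\cong R^i\pi_*\Omega^p_{\PP(N)}$.

For (H3), recall that $\pi_*\Omega^p_{\tilde W}=\Omega^p_W$ and
$\pi_*\Omega^p_E=\Omega^p_C$, and that the restriction
$R^q\pi_*\Omega^p_{\tilde W}\to R^q\pi_*\Omega^p_E$ is an isomorphism
for $q>0$ (\cite[Proposition 3.3]{GN}, \cite{St1}). Hence
$A(\tilde W)/A(W)\to A(E)/A(C)$ is an $E_1$-isomorphism. Let
$\mathcal{D}(W)$ be the double complex of currents. The map
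$\pi_*\pi^*$ is the inclusion $A(W)\to\mathcal{D}(W)$, which is an
$E_1$-isomorphism too. It follows that push-forward and restriction
give an $E_1$-isomorphism
$$A(\tilde W)\longrightarrow\mathcal{D}(W)\oplus A(E)/A(C).$$
By the proof of (H2), the second summand has class $h(E)-h(C)$. This
gives (H3).

For (H4), a gerbe has the same forms as its base. For a root stack, the
$\mu_r$-invariant holomorphic forms in $u,z_2,\dots,z_n$ are exactly
the holomorphic forms in $u^r,z_2,\dots,z_n$. So pull-back is an
$E_1$-isomorphism.

By \ref{compare}, $A_\orb(X)$ and $A_\orb(Y)$ have the same zigzags.
The groups listed in (iii) are additive and vanish on squares. The
$\partial\dbar$-lemma says that all zigzags have length one. This
completes the proof of Theorem \ref{main}.

\section{The Case of Infinite Type.}

\subsection{The Mukai Flop.}
We prove Theorem \ref{example} by pushing a twisted sector off to
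infinity through a sequence of flops. The point is to do this while
keeping the graph of the composite map proper.

Let $\ell$ denote a line in $\CC^3$, $H$ a plane, and $a$ an
endomorphism. Consider the fourfolds
\begin{gather*}
R=\{(\ell,a):\im a\subset\ell\subset\ker a\},\qquad
R'=\{(H,a):\im a\subset H\subset\ker a\},\\
\hat R=\{(\ell,H,a):\im a\subset\ell\subset H\subset\ker a\}.
\end{gather*}
Then $R$ and $R'$ are the cotangent bundles of dual projective planes
$P$ and $P'$. The manifold $\hat R$ is the blow-up of $R$ along $P$ and
of $R'$ along $P'$. This is the Mukai flop \cite{Mu}. It is a
$K$-equivalence, since both relative canonical divisors equal
$\{a=0\}$.

Let $\zeta=e^{2\pi i/6}$, and let
$\gamma=\operatorname{diag}(\zeta^{-1},1,\zeta)$ in the standard basis
$e_1,e_2,e_3$. Let $g$ act by $\gamma$ on $\ell$ and $H$, and by
$a\mapsto-\gamma a\gamma^{-1}$. It has order six. It changes the sign
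of the symplectic form, so it preserves the volume form. On $R$ it has
exactly three fixed points, all on $P$. Their weights modulo six,
tangent and normal to $P$, are
$$(1,2;2,1),\qquad(1,5;2,4),\qquad(4,5;5,4),$$
so their ages are $1$, $2$ and $3$. The same holds on $R'$. The points
of age two are
$$p=(\langle e_2\rangle,0)\in R,\qquad
p'=(\langle e_1,e_3\rangle,0)\in R'.$$
Since $e_2\notin\langle e_1,e_3\rangle$, their inverse images in
$\hat R$ are disjoint.

\subsection{Step I}
We glue copies of this flop into a chain.

\subsubsection{}
Choose coordinates $(t_1,t_2,n_1,n_2)$ of weights $(1,5,2,4)$ at $p$
and at $p'$, in which the zero sections are $\{n_1=n_2=0\}$. The map
$$\Phi(t_1,t_2,n_1,n_2)=(t_1,t_2,n_1-t_1^2,n_2-t_2^2)$$
is an equivariant isomorphism of germs $(R',p')\to(R,p)$, and
$P'\cap\Phi^{-1}(P)=\{p'\}$.

Take a small invariant ball $O'$ around $p'$, such that $O'$ and
$\Phi(O')$ have disjoint inverse images in $\hat R$. Let $\Omega'$ be
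the set of $x\in O'$ such that $\|a\|<\varepsilon$ holds both at $x$
and at $\Phi(x)$. For small $\varepsilon$ it is relatively compact in
$O'$. Fix such an $\varepsilon$ and put $\Omega=\Phi(\Omega')$.

For $k\ge0$ let $R_k$ and $R'_k$ be copies of the open sets
$\|a\|<\varepsilon$ of $R$ and $R'$. We use the index $k$ for their
subsets as well. By construction,
\begin{equation}\label{apart}
\text{the flop $R_k\dashrightarrow R'_k$ relates no point of $\Omega_k$
to a point of $\Omega'_k$.}
\end{equation}

\subsubsection{}
Put $B_0=R_0$. Given a manifold $B_k$ containing $R_k$ as an open set,
let $B'_k$ be its flop along $P_k$. Let $B_{k+1}$ be obtained by gluing
$R_{k+1}$ to $B'_k$ along $\Phi\colon\Omega'_k\to\Omega_{k+1}$.

To see that $B_{k+1}$ is Hausdorff, suppose that points
$x_\nu\in\Omega'_k$ converge to $x\in B'_k$ and that $\Phi(x_\nu)$
converges in $R_{k+1}$. For $k\ge1$ the manifold $B'_k$ is the union of
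$R'_k$ and the open set $B'_{k-1}-P_k$, and the latter misses
$\Omega'_k$ by \eqref{apart}. So $x\in R'_k$, which is also clear for
$k=0$. Relative compactness gives $x\in O'$, and then $x\in\Omega'_k$.
Thus the graph of the gluing map is closed.

All these manifolds carry an action of $g$ with isolated fixed points.
By induction, $p'_k=p_{k+1}$ is the only fixed point of age two in
$B'_k$ and in $B_{k+1}$.

\subsection{Step II}
We pass to the limit before and after all the flops.

\subsubsection{}
We define manifolds $X_k$, each joined to $B'_k$ by $k+1$ flops. Put
$X_0=B_0$. Given $X_k$, note that $B'_k$ is open in $B_{k+1}$, so the
$k+1$ flops can be undone inside $B_{k+1}$. The result is a manifold
$X_{k+1}$ that contains $X_k$ as an open set. Put
$X_\infty=\bigcup X_k$. A flop exchanges three fixed points of ages
$1,2,3$ for three others of the same ages. So every $X_k$, and hence
$X_\infty$, has exactly one fixed point of age two.

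Next put $Y_k=B'_k-P_{k+1}$. This set is not affected by the flop along
$P_{k+1}$, so it is open in $B'_{k+1}$. By \eqref{apart} it misses
$\Omega'_{k+1}$, which contains $P_{k+2}\cap B'_{k+1}$. Hence $Y_k$ is
open in $Y_{k+1}$. Put $Y_\infty=\bigcup Y_k$. Since
$p'_k\in P_{k+1}$, this manifold has no fixed point of age two.

\subsubsection{}
Let $\Gamma_k\subset X_k\times B'_k$ be the graph of the composite of
the first $k+1$ flops. It is proper over both factors. The later flops
do not affect $Y_k$, so the part of $\Gamma_l$ over $Y_k$ is the same
for all $l\ge k$.

Now consider the part over $X_k$. The first $k+1$ flops carry $X_k$ to
$B'_k$, which meets $R_{k+1}$ only in $\Omega_{k+1}$. By \eqref{apart},
the next flop relates points of $B'_k$ only to points outside
$\Omega'_{k+1}$, and these lie in $Y_{k+1}$. So the part of $\Gamma_l$
over $X_k$ is the same for all $l\ge k+1$, and it lies in
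$X_k\times Y_{k+1}$.

These parts therefore glue to a closed analytic subset of
$X_\infty\times Y_\infty$ which is a proper modification of both
factors. On a resolution the two relative canonical divisors agree,
because locally they are those of a finite composite of flops. Thus
$X_\infty$ and $Y_\infty$ are equivariantly $K$-equivalent.

\subsubsection{}
Let $g$ act on $\CC^{18}$ by the scalar $\zeta$, and put
$$X=[(X_\infty\times\CC^{18})/\langle g\rangle],\qquad
Y=[(Y_\infty\times\CC^{18})/\langle g\rangle].$$
These orbifolds are Gorenstein and $K$-equivalent.

The sectors of $g^j$ with $2\le j\le5$ have age at least $3j\ge6$. They
contribute neither to $H^{10}_\orb$ nor to $h^{5,5}_\orb$. The
untwisted sectors do not contribute either. Indeed, the product of a
complex fourfold with $\CC^{18}$ has no singular cohomology above
degree eight. It also has $H^q(\Omega^p)=0$ for $q>4$, by the Dolbeault
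resolution on the fourfold with holomorphic parameters in $\CC^{18}$.

There remain the sectors of $g$. They are points, and a fixed point of
age $w$ on the fourfold gives a sector of age $w+3$. So both
$\dim H^{10}_\orb$ and $h^{5,5}_\orb$ count the fixed points of age
two. There is one for $X$ and none for $Y$, which proves Theorem
\ref{example}.

\subsection{}
The example has infinite orbifold Betti numbers in other degrees, and
it relies on a twisted sector. We do not know whether there is an
example in which all the Betti numbers are finite, or one in which $X$
and $Y$ are manifolds.

\end{document}
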